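\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\makeatletter
\@addtoreset{claim}{theorem}
\makeatother
\numberwithin{equation}{section}

\newcommand{\dalt}{\operatorname{dalt}}
\newcommand{\galt}{g_{\mathrm{alt}}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Computing the Turaev genus of a knot is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that computing the Turaev genus of a knot is NP-hard, and that the same holds for the dealternating number, the alternating genus and the spanning surface defect. For each connected cubic planar graph we construct a knot whose four invariants agree and determine the independence number of the graph. The lower bound is proved by cutting an arbitrary spanning surface apart at pretzel tangles, and reading a combinatorial solution from the components that remain.
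\end{abstract}

\maketitle

\section{Introduction}

Turaev \cite{Tu} built a closed surface from the two extreme states of a link diagram, and used it to bound the span of the Jones polynomial. The smallest genus of this surface over all diagrams of a knot $K$ is the Turaev genus $g_T(K)$ \cite{DFKLS}. It vanishes exactly when $K$ is alternating, as do three related invariants. The \textit{dealternating number} $\dalt(K)$ is the least number of crossing changes that turn some diagram of $K$ into an alternating diagram. The \textit{alternating genus} $\galt(K)$ is the least genus of a Heegaard surface of $S^3$ on which $K$ has a cellular alternating projection. Ito's \textit{spanning surface defect} $d(K)$ is recalled in Section~\ref{sec:turaev}. By \cite{Ito,Lo2,AK},
\begin{equation}\label{eq:chain}
d(K)\le \galt(K)\le g_T(K)\le \dalt(K).
\end{equation}

In this paper, we show that all four invariants are hard to compute. Let $\alpha(H)$ denote the largest size of an independent set of vertices in a graph $H$. We prove two main theorems.

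\begin{theorem}\label{thm:hard}
Given a diagram of a knot $K$ and an integer $k$, it is NP-hard to decide whether $g_T(K)\le k$. The same holds for $\dalt$, $\galt$ and $d$, and for every knot invariant that lies between $d$ and $\dalt$.
\end{theorem}

\begin{theorem}\label{thm:formula}
From a connected cubic planar graph $H$ with $m$ edges one can construct, in polynomial time, a diagram with at most $548m$ crossings of a knot $K_H$ such that
\[
d(K_H)=\galt(K_H)=g_T(K_H)=\dalt(K_H)=8m-\alpha(H).
\]
\end{theorem}

Kim \cite{Kim} and Armond and Lowrance \cite{AL} classified the diagrams of Turaev genus one and two. To pass from diagrams to knots, one has to know when a diagram realizes the minimum. Abe \cite{Abe} proved that adequate diagrams do. Other exact values have come from lower bounds in terms of knot homology and concordance invariants \cite{CKS,Lo1,DL}. The characterizations of alternating knots by Greene \cite{Gr} and Howie \cite{Ho} give algorithms that decide whether $g_T(K)=0$.

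As far as we know, no hardness result was known for any of the invariants in \eqref{eq:chain}, even for links. The closest results are the NP-hardness of finding an alternating sublink with a given number of components \cite{KT}, and of computing the crossing number of a link \cite{MSS}. Like the reductions in \cite{La,MRST}, these encode a combinatorial problem in the components of a link. We also use linking numbers, but our components appear only after the knot and a spanning surface for it have been cut apart. The tool for this is Theorem~\ref{thm:cut}, which shows that certain pretzel tangles can be removed from \textit{any} spanning surface at a fixed cost.

Adequacy can be checked quickly and certifies that a diagram has minimal Turaev genus. The second part of the following corollary says that no such test should be expected in general.

\begin{cor}\label{cor:approx}
Let $\iota$ be one of the invariants in \eqref{eq:chain}.
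\begin{enumerate}
\item Let $0<\epsilon<1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm computes $\iota(K)$ from a diagram with $c$ crossings to within an additive error of $c^{1-\epsilon}$.
\item Unless $\mathrm{NP}=\mathrm{coNP}$, the true inequalities $\iota(K)>k$ do not all have certificates that can be checked in polynomial time.
\end{enumerate}
\end{cor}

\section{Turaev genus and spanning surfaces}\label{sec:turaev}

Let $D$ be a connected link diagram with $c$ crossings. Let $|s_A|$ and $|s_B|$ be the numbers of circles in its all-$A$ and all-$B$ states. Its Turaev surface has genus
\[
g_T(D)=(c+2-|s_A|-|s_B|)/2 .
\]
The span of the Jones polynomial is at most $c-g_T(D)$. For a non-split alternating link, the span equals the crossing number \cite{Tu}.

A \textit{spanning surface} for a link is a compact surface in $S^3$ that is bounded by the link and has no closed components. It may be disconnected or non-orientable. Every link below comes with a diagram, and we give it the blackboard framing. Let $\tw(\Sigma)$ be the framing induced by $\Sigma$ minus the blackboard framing, summed over the components of the link. Put
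\[
\psi(\Sigma)=\chi(\Sigma)-\tfrac12\tw(\Sigma).
\]
For a knot this is, up to sign and an additive constant, one of the Euler-normalized Betti numbers of \cite{KPRS}. Both terms are local. If two framed links with spanning surfaces agree outside a ball, then the difference of the two values of $\psi$ depends only on what lies inside the ball.

The \textit{state surface} of a state is obtained by filling its circles with disjoint discs below the projection sphere and adding a half-twisted band at each crossing. A crossing contributes $-1$ to $\tw$ if it is $A$-smoothed, and $+1$ if it is $B$-smoothed. Let $S_A=S_A(D)$ and $S_B=S_B(D)$ be the all-$A$ and all-$B$ state surfaces. For any diagram, connected or not,
\begin{equation}\label{eq:state}
\psi(S_A)=|s_A|-c/2 .
\end{equation}

Let $b_+(\Sigma)$ and $b_-(\Sigma)$ be the positive and negative indices of the Gordon--Litherland form on $H_1(\Sigma)$. For a knot $K$, the spanning surface defect \cite{Ito,KPRS} is
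\[
d(K)=\min_\Sigma b_+(\Sigma)+\min_\Sigma b_-(\Sigma),
\]
where $\Sigma$ ranges over the spanning surfaces for $K$. We will use the following facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The nullity $\eta$ of the form is the same for all connected spanning surfaces of a given link. So is the number $b_+-b_--\frac12\tw$ \cite{GL}.
\item Since $\chi=1-b_+-b_--\eta$, it follows that
\[
\Psi(D)=\psi(\Sigma)+2b_+(\Sigma)
\]
is the same for all connected spanning surfaces $\Sigma$ of the link of $D$. In particular, $\psi(\Sigma)\le\Psi(D)$ when $\Sigma$ is connected.
\item A spanning surface with $k$ components can be made connected by adding $k-1$ tubes. This lowers $\psi$ by $2(k-1)$, and the meridians of the tubes are independent null vectors. Hence $k\le\eta+1$, and $\Psi(D)-\psi(\Sigma)$ is always an even integer. A link with $\eta=0$ is therefore non-split and has only connected spanning surfaces.
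\item A non-split link that has both a positive definite and a negative definite connected spanning surface is alternating \cite[Theorem 1.1]{Gr}.
\end{enumerate}

Color the faces of a connected diagram black and white. A crossing has \textit{weight} $+1$ if its $A$-smoothing separates the two black corners, and weight $-1$ otherwise. A diagram whose weights are all $+1$ is alternating. The \textit{Tait graph} has a vertex for each black face and a weighted edge for each crossing. The \textit{Goeritz form} is the quadratic form
\[
f\longmapsto\sum_{\text{edges } ab}\operatorname{weight}(ab)\,\bigl(f(a)-f(b)\bigr)^2
\]
on real functions on the vertices, modulo constants. It is the Gordon--Litherland form of the white checkerboard surface \cite{GL}. The \textit{rank} of a set of edges is the size of a largest forest contained in it. The next lemma collects some standard computations (compare \cite{DL}).

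\begin{lemma}\label{lem:tait}
Let $D$ be connected. Suppose that its Tait graph has $V$ vertices, and that the set of edges of weight $\pm1$ has size $e_\pm$ and rank $\rho_\pm$. Let $\pi$ and $\nu$ be the positive and negative indices of the Goeritz form. Then
\begin{gather*}
\Psi(D)=V-\tfrac12(e_+-e_-)-2\nu-2\eta,\qquad \Psi(D)\le 1+c/2,\\
b_+(S_A)=\rho_--\nu-\eta,\qquad b_-(S_B)=\rho_+-\pi-\eta,\qquad g_T(D)=\rho_++\rho_--(V-1).
\end{gather*}
\end{lemma}

\begin{proof}
The white surface has $\chi=2-V$, $\tw=e_+-e_-$ and $b_+=V-1-\nu-\eta$. This gives the formula for $\Psi(D)$. Since $b_+(S_B)\le 1-\chi(S_B)$, we also have $\Psi(D)\le 2-|s_B|+c/2\le 1+c/2$.

The all-$A$ state is the boundary of a regular neighborhood of the spanning subgraph formed by the edges of weight $-1$. So $|s_A|=V-2\rho_-+e_-$. Together with \eqref{eq:state} and (ii), this gives $b_+(S_A)$. Taking mirror images gives $|s_B|=V-2\rho_++e_+$ and the formula for $b_-(S_B)$. The formula for $g_T(D)$ follows.
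\end{proof}

\section{Definitions}\label{sec:def}

We draw a $2$-tangle with two upper and two lower ends, and color its top and bottom regions black. These two regions are the \textit{terminals} of its Tait graph, and the other vertices are \textit{interior}. If all weights are equal, then completing squares in the interior variables reduces the Goeritz form to $r\,(f(\text{top})-f(\text{bottom}))^2$. The number $r$ is the \textit{conductance} of the tangle.

Rational tangles are classified by their conductance $r\in\mathbb Q\cup\{\infty\}$, which is Conway's fraction. Let $Q_r$ be the standard alternating diagram of the rational tangle with conductance $r$. It is obtained from a crossingless tangle by repeatedly twisting two adjacent ends, and all of its weights have the sign of $r$. For a tangle $T$, let $T\cup Q_r$ be the link diagram whose Tait graph is the parallel connection of the two Tait graphs.

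Let $O$ be the crossingless tangle that joins the two upper ends and joins the two lower ends. We call its strands the \textit{caps}. Let $P(p,q)$ be the tangle formed by two adjacent vertical twist regions, with $p$ and $q$ crossings of weight $+1$. Its Tait graph consists of two paths between the terminals, and its conductance is $1/p+1/q$. In this paper a \textit{pretzel tangle} is $P(2,3)$ or $P(3,3)$. Neither has a closed component. The strands of $P(2,3)$ run from top to bottom, while those of $P(3,3)$ join the same pairs of ends as the caps. The all-$A$ smoothing of $P=P(p,q)$ is $O$ together with $p+q-2$ circles. We put
\[
\kappa(P)=(p+q-2)-(p+q)/2 .
\]

Now let $H$ be a connected cubic plane graph with $m$ edges. Replace each vertex by a small triangle, called a \textit{junction}. Replace each edge by a \textit{strip} of five triangles, called \textit{cells}, that joins a side of one junction to a side of the other. Each side of each junction is used by exactly one strip. The vertices of a strip are $z_0,\dots,z_6$. Its $i$-th cell is $z_{i-1}z_iz_{i+1}$ for $1\le i\le5$, and $z_0z_1$ and $z_5z_6$ are the sides of the two junctions.

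We call $z_i$ the \textit{apex} of the $i$-th cell and $z_{i-1}z_{i+1}$ its \textit{rail}. The edges $r_i=z_iz_{i+1}$, for $0\le i\le5$, are the \textit{rungs}. Thus the $i$-th cell has the two rungs $r_{i-1}$ and $r_i$, which meet at its apex. We obtain a plane graph $G$ with $n=5m$ vertices, $6m$ rungs and $5m$ rails. The rungs form a connected spanning subgraph of $G$, and we fix a spanning tree consisting of rungs.

The diagram $D_H$ is built from $G$ in three steps.
\begin{enumerate}
\item Replace each vertex by a black disc, each rung by $13$ parallel black bands, and each rail by two parallel black bands.
\item Cut every band across its middle and insert a pretzel tangle, whose terminals are the two halves of the band. Use $P(2,3)$ in one band of each rung of the spanning tree. Use $P(3,3)$ in all other bands.
\item In each cell, push a thin finger from the disc at the apex across the nearer of the two rail bands, away from the tangle in that band. Let the finger end between the two rail bands, and color the overlap white. This creates four crossings. Give weight $-1$ to the two on the edge of the band that faces the apex, and weight $+1$ to the other two.
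\end{enumerate}

There are $88m$ pretzel tangles and $5m$ fingers, so $D_H$ has at most $548m$ crossings. Because of the spanning tree, it is a diagram of a knot. We call this knot $K_H$.

The weights in step (3) mean that one edge of the finger passes over the band and the other passes under it. So the finger forms a loop around the band, and the pretzel tangle can slide through this loop. \textit{Each finger may therefore cross its band near either end of the rail, without changing the knot.}

Consider a cell with apex $v$ and rail $uw$, and suppose that the finger crosses near $u$. Let $t$ be the tip of the finger, and let $y$ be the part of the band between the finger and the tangle. In the Tait graph, the finger and the band it crosses contribute
\begin{equation}\label{eq:cell}
\begin{gathered}
\text{edges $vu$ and $vy$ of weight $-1$, edges $ut$ and $ty$ of weight $+1$,}\\
\text{and a copy of $P(3,3)$ with terminals $y$ and $w$.}
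\end{gathered}
\end{equation}

Finally, let $D_H^0$ be obtained from $D_H$ by replacing every pretzel tangle with $O$. It has one component for each vertex of $G$, and no component crosses itself. The two halves of each band can now be retracted. So $D_H^0$ is a diagram of the $n$-component unlink, with framing zero.

\section{Cutting spanning surfaces at pretzel tangles}\label{sec:cut}

We first show that the all-$A$ state surface maximizes $\psi$ for every rational closure of a pretzel tangle. The use of Greene's theorem in Case~\ref{case:greene} is similar to a remark on pretzel knots in \cite[Section 1]{KPRS}.

\begin{lemma}\label{lem:closure}
Let $P$ be a pretzel tangle, let $r\in\mathbb Q\cup\{\infty\}$, and let $D=P\cup Q_r$. Then the link of $D$ is non-split, and $\psi(\Sigma)\le\psi(S_A(D))$ for each of its spanning surfaces $\Sigma$.
\end{lemma}

\begin{proof}
Let $P=P(p,q)$ and $\gamma=1/p+1/q<1$. Suppose that $r<0$ and that $Q_r$ has $i$ interior vertices. Then $\rho_-=i+1$ and $\rho_+=p+q-1$. The interior vertices contribute $p+q-2$ positive squares and $i$ negative squares to the Goeritz form, and the one remaining square has coefficient $\gamma+r$. We apply Lemma~\ref{lem:tait} in three cases.

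\begin{case}\textit{$r\ge0$, or $r=\infty$, or $r<-\gamma$.}\end{case}
Here $\eta=0$ and $b_+(S_A)=0$. By (iii), the link is non-split and $\Sigma$ is connected. Hence $\psi(\Sigma)\le\Psi(D)=\psi(S_A)$.

\begin{case}\label{case:greene}\textit{$-\gamma<r<0$.}\end{case}
Again $\eta=0$, so the link is non-split and $\Sigma$ is connected. Now $b_+(S_A)=1$, $b_-(S_B)=0$ and $g_T(D)=1$. Suppose that $\psi(\Sigma)>\psi(S_A)$. Then $b_+(\Sigma)=0$, so $\Sigma$ is negative definite, while $S_B$ is positive definite. By (iv), the link is alternating. Its crossing number then equals the span of its Jones polynomial, which is at most $c-1$.

On the other hand, $D$ is a Montesinos diagram made of three standard rational tangles, whose fractions $1/p$, $1/q$ and $r$ are non-zero and have absolute value less than one. Such a diagram is reduced in the sense of Lickorish and Thistlethwaite, who proved that it has the minimal number of crossings \cite{LT}. This is a contradiction.

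\begin{case}\textit{$r=-\gamma$.}\end{case}
Here $\eta=1$ and $b_+(S_A)=0$, so the inequality holds if $\Sigma$ is connected. There are only two diagrams to consider. For $P(3,3)$ we have $r=-2/3$, and $Q_r$ is one edge in series with two parallel edges. For $P(2,3)$ we have $r=-5/6$, and $Q_r$ is one edge in series with five parallel edges. Each of the two links has two components with non-zero linking number, so it is non-split.

Let $j$ be the number of crossings at which a component crosses itself. In the first diagram, $c=9$, $|s_A|=6$ and $j=1$. In the second, $c=11$, $|s_A|=8$ and $j=3$. In both, $\psi(S_A)=1+j/2$. A disconnected $\Sigma$ is a union of spanning surfaces for the two components. The bound $\Psi\le1+c/2$, applied to the diagram of each component, gives
\[
\psi(\Sigma)\le 2+j/2=\psi(S_A)+1 .
\]
By (iii), $\psi(\Sigma)-\psi(S_A)$ is an even integer. Hence $\psi(\Sigma)\le\psi(S_A)$.
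\end{proof}

\begin{theorem}\label{thm:cut}
Let a link diagram $D$ contain pretzel tangles $P_1,\dots,P_k$ in disjoint balls $B_1,\dots,B_k$. Let $D^0$ be obtained by replacing each $P_i$ with $O$. For every spanning surface $\Sigma$ for $D$, there is a spanning surface $\Sigma_0$ for $D^0$ such that
\begin{enumerate}
\item $\psi(\Sigma)\le\psi(\Sigma_0)+\sum_i\kappa(P_i)$, and
\item for each $i$, every component of $\Sigma_0\cap B_i$ contains one of the caps in $B_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the balls one at a time. While treating a ball $B$, with tangle $P$, we change the surface outside a small neighborhood of $B$ only by discarding closed components. So property (2) is preserved in the balls that have already been treated.

Make $\Sigma$ transverse to $\partial B$. Then $\Sigma\cap\partial B$ consists of some circles and two arcs, which join the four points of the link in pairs. If a circle bounds a disc in $\partial B$ that misses the arcs, compress $\Sigma$ along an innermost such disc. This raises $\chi$ by two and creates at most one closed component, which we discard. So $\psi$ does not decrease. We may therefore assume that the circles are $\ell\ge0$ parallel curves, each separating the two arcs.

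Glue a second ball $B^*$ to $B$ along $\partial B$ to form a new copy of $S^3$. Pushing the two arcs into $B^*$ gives a rational tangle, which we draw as $Q_r$. Let $S$ be the all-$A$ state surface of $O\cup Q_r$.

\begin{claim}
After an isotopy preserving the link $O\cup Q_r$, we have $S\cap\partial B=\Sigma\cap\partial B$, and $S\cap B^*$ consists of $\ell$ discs and two half-discs along the strands. Every component of $S\cap B$ then contains a cap.
\end{claim}

The diagram $Q_r$ is a crossingless tangle surrounded by a braid. Let $e$ be an arc in the projection sphere that joins the two strands of this crossingless tangle. Then $B^*$, with its strands, is a regular neighborhood of $e$. The discs of $S$ lie below the projection sphere, so $S$ misses the interior of $e$.

Wind one end of $e$ around the link $\ell$ times. Now the interior of $e$ crosses $S$ transversely in $\ell$ points. A thin neighborhood of $e$ meets $S$ in $\ell$ discs and two half-discs, and an isotopy preserving the link carries this neighborhood onto $B^*$. The arcs of $S\cap\partial B$ and those of $\Sigma\cap\partial B$ are both parallel to the strands of $Q_r$. Hence the two systems of arcs and circles have the same slope, and a further isotopy makes them equal.

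Removing discs and half-discs does not disconnect any component of $S$. Each component of $S$ contains a component of the link, and hence a cap. This proves the claim.

\smallskip
Let $\widehat\Sigma=(\Sigma\cap B)\cup(S\cap B^*)$. This surface is bounded by the link $P\cup Q_r$, but it may have closed components.

\begin{claim}
We may assume that no component of $\widehat\Sigma$ is a sphere.
\end{claim}

By Lemma~\ref{lem:closure}, a sphere component bounds a ball that misses the link. All components of $\widehat\Sigma$ in this ball are closed. Choose an innermost one $\widehat Y$, so that $\widehat Y$ bounds a compact region that misses the link and whose interior misses $\widehat\Sigma$. This region meets $B^*$ in slabs between consecutive discs. So the boundary circles of the connected surface $Y=\widehat Y\cap B$ come in $h$ adjacent pairs. Here $h\ge1$, since $\Sigma$ has no closed components.

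In $\Sigma$, replace $Y$ with the $h$ annuli of $\partial B$ between these pairs, pushed slightly out of $B$. Since $\chi(Y)\le2-2h$, this raises $\chi$ by at least $2h-2$. The component of $\Sigma$ that contained $Y$ becomes at most $h$ components, and at least one of them has boundary. Discarding the closed ones lowers $\chi$ by at most $2h-2$. So $\psi$ does not decrease, while $\ell$ drops. Repeating this proves the claim.

\smallskip
The closed components of $\widehat\Sigma$ now have $\chi\le0$. Lemma~\ref{lem:closure}, applied to the other components, gives $\psi(\widehat\Sigma)\le\psi(S_A(P\cup Q_r))$. Let $\Sigma'$ be obtained from $\Sigma$ by replacing $\Sigma\cap B$ with $S\cap B$. By the first claim, $\Sigma'$ has no closed components and has property (2) in $B$. The locality of $\psi$ and \eqref{eq:state} give
\[
\psi(\Sigma)-\psi(\Sigma')=\psi(\widehat\Sigma)-\psi(S)\le\psi(S_A(P\cup Q_r))-\psi(S_A(O\cup Q_r))=\kappa(P).
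\]
This completes the proof of Theorem~\ref{thm:cut}.
\end{proof}

\section{The Turaev genus of the knots $K_H$}\label{sec:knots}

Call a set of rungs of $G$ a \textit{cover} if it contains a rung of every cell.

\begin{lemma}\label{lem:cover}
Every cover has rank at least $3m-\alpha(H)$.
\end{lemma}

\begin{proof}
If a cover $X$ contains the four rungs $r_1,r_2,r_3,r_4$ of a strip, delete $r_2$. The result is still a cover, and its rank is no larger. So we may assume that this happens in no strip. A cycle of rungs that is not a junction runs through $r_1,r_2,r_3,r_4$ in some strip. Hence
\[
\rank X=|X|-|F|,
\]
where $F$ is the set of vertices of $H$ whose junction has all three sides in $X$.

Each strip has at least three rungs in $X$, because $X$ meets $\{r_0,r_1\}$, $\{r_2,r_3\}$ and $\{r_4,r_5\}$. If $r_0$ and $r_5$ both belong to $X$, then it has at least four, because $X$ also meets $\{r_1,r_2\}$ and $\{r_3,r_4\}$. Thus $|X|\ge3m+e(F)$, where $e(F)$ is the number of edges of $H$ with both ends in $F$. Deleting one end of each such edge from $F$ leaves an independent set. So $|F|-e(F)\le\alpha(H)$, and the lemma follows.
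\end{proof}

\begin{theorem}\label{thm:lower}
Every spanning surface $\Sigma$ for $K_H$ has $b_+(\Sigma)\ge8m-\alpha(H)$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the sum of $\kappa(P)$ over all pretzel tangles $P$ of $D_H$.

\begin{claim}\label{cl:Psi}
$\Psi(D_H)=n+10m+\kappa$.
\end{claim}

We first show that the Goeritz form of $D_H$ is positive definite. Complete squares in the interior vertices of the pretzel tangles and in the tips of the fingers. All of these squares are positive. In the notation of \eqref{eq:cell}, put
\[
a=f(u)-f(v),\qquad b=f(w)-f(v),\qquad x=f(y)-f(v).
\]
What remains of the terms in \eqref{eq:cell} is
\[
-a^2-x^2+\tfrac12(x-a)^2+\tfrac23(x-b)^2=\tfrac16(x-3a-4b)^2+2(a-b)^2-4a^2-4b^2 .
\]
So the square that eliminates $y$ is also positive, and a cell contributes $-4$ to the coefficient of each of its two rungs. A rung lies in at most two cells, and its own bands contribute at least $13\cdot\frac23>8$. Thus every rung and every rail has a positive coefficient. Since $G$ is connected, the form is positive definite.

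Now apply Lemma~\ref{lem:tait} with $\nu=\eta=0$ to compute $\Psi(D_H)=V-\frac12(e_+-e_-)$. The discs contribute $n$. Each pretzel tangle $P$ contributes $\kappa(P)$. Each of the $5m$ fingers adds two vertices and two edges of each weight, so it contributes $2$. This proves the claim.

\smallskip
Apply Theorem~\ref{thm:cut} to all pretzel tangles of $D_H$. We get a spanning surface $\Sigma_0$ for the unlink $D_H^0$. Its components, say $k$ in number, partition the vertices of $G$ into $k$ classes. Let $X$ be the set of rungs whose two ends lie in the same class. Then $\rank X\le n-k$.

\begin{claim}\label{cl:cover}
$X$ is a cover.
\end{claim}

Consider a cell with apex $v$ and rail $uw$. Let $Z$ be the component of $\Sigma_0$ whose boundary contains the link component $v$. Suppose that neither $u$ nor $w$ lies in $\partial Z$. The balls of the two bands of the rail $uw$ contain only caps of $u$ and $w$. By Theorem~\ref{thm:cut}(2), $Z$ misses both balls.

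Let $\lambda$ be the closed curve that runs along the two facing edges of these bands, and along the arcs of the discs $u$ and $w$ between them. Outside the two balls, $\lambda$ follows the link components $u$ and $w$. Inside each ball, it is a straight arc. Hence $\lambda$ is disjoint from $Z$, so its linking number with $\partial Z$ is even.

However, the finger of $v$ passes once over $\lambda$ and once under it, and no other part of $\partial Z$ crosses $\lambda$ in the diagram. So the linking number is $\pm1$. This contradiction shows that $vu$ or $vw$ belongs to $X$, and proves the claim.

\smallskip
The $j$-component unlink with framing zero bounds a connected planar surface with $\tw=0$ whose form vanishes. So it has $\Psi=2-j$. Applying (ii) to each component of $\Sigma_0$ gives $\psi(\Sigma_0)\le2k-n$. By Theorem~\ref{thm:cut}(1), $\psi(\Sigma)\le2k-n+\kappa$. A spanning surface for a knot is connected, so Claim~\ref{cl:Psi} gives
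\[
b_+(\Sigma)=\tfrac12\bigl(\Psi(D_H)-\psi(\Sigma)\bigr)\ge5m+(n-k)\ge5m+\rank X .
\]
By Claim~\ref{cl:cover} and Lemma~\ref{lem:cover}, this is at least $8m-\alpha(H)$.
\end{proof}

For the upper bound, we pull a strand across a tangle. This kind of move is familiar from the study of almost alternating links \cite{Ad}.

\begin{lemma}\label{lem:pull}
Suppose that a face of a diagram is a polygon with $k\ge2$ distinct crossings, all of weight $-1$. Then an isotopy supported near this face lowers the number of crossings of weight $-1$ by one.
\end{lemma}

\begin{proof}
A small disc around the closed face contains these $k$ crossings, and $2k$ edges leave it. Take a short arc of one of these edges, and pull it across the whole disc, either over or under everything inside. The new arc spirals once around the disc and crosses each of the other $2k-1$ edges once. The colors inside the disc are exchanged, so the $k$ old crossings now have weight $+1$. The weights of the $2k-1$ new crossings alternate along the new arc, and the two choices give opposite weights. For one choice, exactly $k-1$ of them have weight $-1$.
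\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The construction in Section~\ref{sec:def} takes polynomial time, and Theorem~\ref{thm:lower} gives $d(K_H)\ge8m-\alpha(H)$. By \eqref{eq:chain}, it remains to show that $\dalt(K_H)\le8m-\alpha(H)$.

Let $I$ be an independent set of size $\alpha(H)$. The labeling of a strip can be reversed by $z_i\mapsto z_{6-i}$. So we may assume that whenever a strip ends at the junction of a vertex in $I$, its rung on that junction is $r_0$. In every strip, assign the first cell to $r_0$, the second and third cells to $r_2$, and the fourth and fifth cells to $r_4$.

In each cell, slide the finger to the end of the rail that lies on the assigned rung. The resulting diagram of $K_H$ has $10m$ crossings of weight $-1$. By \eqref{eq:cell}, each cell now contains an edge of weight $-1$ that joins the two ends of its assigned rung. In the Tait graph, this edge lies next to the bundle of $13$ tangles of that rung. A flype moves it to the other side of the bundle without changing any weights.

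Each of the rungs $r_2$ and $r_4$ has one such edge on either side of its bundle. After one flype, these two edges bound a face. For each vertex of $I$, flype the three edges on the sides of its junction into the junction, where they bound a face. We obtain $2m+\alpha(H)$ faces as in Lemma~\ref{lem:pull}, no two of which share a crossing. Applying the lemma to all of them gives a diagram of $K_H$ with
\[
10m-2m-\alpha(H)=8m-\alpha(H)
\]
crossings of weight $-1$. Changing these crossings makes the diagram alternating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Given a connected cubic planar graph $H$ and an integer $j$, it is NP-complete to decide whether $\alpha(H)\ge j$ \cite{Mo}. Let $\iota$ be an invariant between $d$ and $\dalt$. By Theorem~\ref{thm:formula}, $\alpha(H)\ge j$ if and only if $\iota(K_H)\le8m-j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:approx}]
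The defect is additive under connected sum \cite{KPRS}. The dealternating number is subadditive, as one sees by joining two Tait graphs at a vertex. So the connected sum of $N$ copies of $K_H$ has $\iota=N(8m-\alpha(H))$, and it has a diagram with $c\le548mN$ crossings. Let $N$ be the least integer greater than $(1096m)^{1/\epsilon}$. Then $N$ is polynomial in $m$ and $c^{1-\epsilon}<N/2$. An approximation as in (1) would therefore determine $\alpha(H)$.

For (2), such certificates would place the complement of an NP-hard problem in NP.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:hard}, the integer $k$ is part of the input. Our argument says nothing about the complexity of deciding whether $g_T(K)\le k$ for a fixed $k$. It also gives no upper bound on the complexity of the general problem. In particular, we do not know whether the Turaev genus is computable.
\end{remark}

\end{document}
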